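# Near Delay Optimal Backpressure with One-Hop Queue State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throughput optimal control of multi-hop queueing networks has a local solution, the backpressure (BP) algorithm. Delay optimal control has none, and it has been suggested that low delay calls for queue state information from many hops away. We show that, up to a polylogarithmic factor, one hop is enough. Consider any multi-commodity network with dynamic routing, divisible data, linear rate constraints and independent bounded arrivals in the interior of the stability region. Let $n$ bound the size and numerical range of the instance, including the inverse distance to capacity. We give a BP algorithm in which each queue keeps $O(\log n)$ running sums of its own shadow backlog and sends one number per slot to its neighbors. With suitable fixed parameters, its mean backlog is $O(\log^4 n)(d^*+\hat A)$. Here $d^*$ is the least mean backlog of any policy, even a centralized one that knows the future, and $\hat A$ is the peak total arrival in one slot. A corresponding bound holds at all queues simultaneously against any given policy. A variant with more signaling can be designed in polynomial time, and the guarantee extends to independently fading links.

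**Index Terms:** backpressure, delay optimal control, dynamic routing, distributed algorithms, approximation algorithms.

## I. Introduction

Minimizing average delay in a multi-hop network requires joint decisions on routing and resource allocation. Dynamic programming describes the optimal policy, but over a state space exponential in the number of queues. A related control problem for closed networks is EXP-complete [4].

The BP algorithm [2], [3] stabilizes the network whenever this is possible, using only queue length differences across links. Its delay can be far from optimal. On a line, for example, its backlog can grow quadratically in the route length although linear growth is achievable [5].

Cui, Yeh and Liu [1] argue that delay optimal control is also a form of backpressure, but one that depends on the global queue state information (QSI). They identify the one-hop view of BP as a likely cause of its delay. They then add biases built from QSI further downstream, which reduce delay in simulations. Two questions remain. (1) Is any tractable policy provably close to delay optimal in every network? (2) Must such a policy collect QSI from beyond one hop? For polyhedral rate regions, and up to the factor and additive term above, we answer yes to the first and no to the second.

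### A. Main Contributions

We first connect delay optimal control to a static convex program. The program asks that, at every time scale, arrival fluctuations can be absorbed by queues or by changes of flow. Every policy, causal or not, yields a feasible solution (Lemma 1).

We then introduce the algorithm BPmem, whose bias at a queue depends only on that queue's own past. Against any policy, BPmem has parameters that keep *every* queue within a factor $O(\log^4 n)$, apart from an additive term of essentially one slot's peak arrivals (Theorem 1). Its signaling is that of traditional BP. We also give a polynomial-time design (Theorem 2) and treat fading links (Theorem 3).

The mechanism is as follows. A linear BP rule without memory spreads backlog by diffusion [10]. A mode with Laplacian eigenvalue $\kappa$ then incurs a quadratic cost of order $1/\kappa$, whereas the best centralized linear controller pays order $1/\sqrt\kappa$. Memory turns the diffusion into a wave. Memory at logarithmically many time scales damps all modes at nearly the right rates at once (Lemma 2).

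The results have limits. The parameters are computed offline from the arrival means, variances and peaks. The constants are large, and we make no claim about practical performance. Nonconvex action sets, and fading combined with interference, are not covered.

### B. Related Work

Shortest path information [6], [7] and downstream QSI [1] have been added to BP to reduce delay. We borrow shadow queues with a slightly inflated arrival rate from [5]. Smoothed and accelerated BP appears in [8], and a single momentum term in [9], which is the closest algorithmic precursor of our bias. None of these works bounds delay relative to the optimum over all policies.

Comparisons with the optimum are known in heavy traffic for a fixed network under complete resource pooling [11]–[13]. They are also known for families of single-hop networks such as input-queued switches [14], [15]. We know of no published polylogarithmic guarantee for general networks with dynamic routing.

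Momentum is known to accelerate diffusive load balancing [16]. Limits of local feedback in noisy linear networks are studied in [17], [18]. Near optimality of local linear-quadratic control is proved in [19] under uniform stabilizability, which fails here because modes can relax arbitrarily slowly.

Three of our tools are borrowed. Inequality (10) is a version of the level-one inequality [20]. Geometrically spaced first-order filters are a standard device in fractional-order control [21]. Appendix F uses multiplicative weights [22].

## II. Network Model

We follow [1], with unit slots and a polyhedral rate region. A directed graph carries commodities, each with a destination and a set of permitted links. A *queue* $i=(a,c)$ holds commodity $c$ at a node $a$ other than its destination. A *hop* $k=(a,b,c)$ moves data out of queue $(a,c)$ over a permitted link $(a,b)$. Let $\mathcal Q$ and $\mathcal K$ be the sets of queues and hops. We assume that the destination can be reached from every queue.

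Put $B^+_{ik}=1$ if $k$ leaves $i$ and $B^-_{ik}=1$ if $k$ enters $i$, with all other entries zero. In either case we write $k\sim i$. Let $B=B^+-B^-$. The backlogs $U(t)$ and transmissions $\nu(t)$ satisfy $U(0)=0$ and

$$U(t+1)=U(t)-B\nu(t)+A(t),\qquad B^+\nu(t)\le U(t),\qquad \nu(t)\in\Gamma=\{\nu\ge0:G\nu\le\mathbf 1\}.\tag{1}$$

The matrix $G$ is nonnegative, has no zero column, and has rows indexed by $j\in\mathcal J$. Join two hops if they occur in a common row. The resulting components are the *contention domains*. In a wireline network each domain is one link. Further rows describe shared transmitters or interference, with time sharing inside a slot.

The arrivals $A_i(t)\in[0,\hat A_i]$ are independent over $i$ and $t$ and identically distributed in $t$, with mean $\lambda_i$ and standard deviation $\sigma_i$. Let $\hat A=\sum_i\hat A_i>0$ and $D=\mathrm{diag}(\sigma_i)$. We assume that for some $\epsilon>0$ there is $\nu^\circ\ge0$ with $B\nu^\circ=\lambda$ and $G\nu^\circ\le(1-\epsilon)\mathbf 1$. A policy with finite mean backlog then exists [3].

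**Definition 1 (Policy).** A policy is any random sequence $\nu(t)$ satisfying (1). It may depend on all past and future arrivals.

**Definition 2 (Size).** The size $n$ is a number at least $|\mathcal Q|,|\mathcal K|,|\mathcal J|$ and $1/\epsilon$, such that all nonzero $G_{jk},\hat A_i,\sigma_i$ lie in $[1/n,n]$.

In particular, $\nu_k\le n$ on $\Gamma$. Throughout,

$$\ell=c_0\ln n,\quad \gamma=n^{-11},\quad J=\lceil50\log_2n\rceil,\quad c_1=4\cdot10^4,\quad g=(864c_1\ell^4)^{-2}.$$

Here $c_0\ge100$ is a universal constant chosen in Appendix D. Enlarging $n$ to a universal constant if necessary, we assume $g\ge1/n$. Thus $J\le\ell\le n$. No exponent written as $n^{O(1)}$ depends on $c_0$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $X_i$ is row $i$ of a matrix $X$.

## III. Connection between Delay Optimal Control and a Static Program

### A. Delay Optimal Control Problem

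For a policy $\pi$, let

$$\bar U_i^\pi=\limsup_{H\to\infty}\frac1H\sum_{t<H}\mathbb E\,U_i(t),\qquad d^\pi=\limsup_{H\to\infty}\frac1H\sum_{t<H}\sum_i\mathbb E\,U_i(t).$$

**Problem 1 (Delay Optimal Control).** Find $d^*=\inf_\pi d^\pi$.

By Little's law this is the problem of minimizing mean delay. The infimum includes the stationary policies of [1, Problem 1].

### B. Static Program

**Definition 3 (Plan).** A plan consists of mean flows $\bar\nu$ and queue budgets $q$ such that, with slack $\delta=\mathbf 1-G\bar\nu$, the following hold.

(a) $B\bar\nu\ge\lambda+\gamma\mathbf 1$, $\bar\nu\ge\gamma\mathbf 1$ and $\delta\ge\gamma\mathbf 1$.

(b) $\max\{(B^+\bar\nu)_i,\hat A_i,n^{-4}\}\le q_i\le n^{33}$ for all $i$.

(c) For every $T\in\{1,4,16,\dots\}$ there are matrices $X,F$ with $X+BF=\sqrt T D$ and, for all $i,k,j$,

$$\|X_i\|\le6\sqrt\ell\,q_i,\qquad\|F_k\|\le6\sqrt\ell\,T\bar\nu_k,\qquad\|(GF)_j\|\le6\sqrt\ell\,T\delta_j.$$

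In (c), $\sqrt TD$ is the arrival fluctuation over $T$ slots. The part $X$ stays in the queues and the part $F$ is rerouted. For $T\ge n^{29}$, condition (c) follows from (a), as shown in Appendix A. The next problem is therefore a second-order cone program of polynomial size.

**Problem 2 (Static Program).** Find $q^*=\min\sum_iq_i$ over all plans.

**Lemma 1 (Every Policy Yields a Plan).** If $d^\pi<\infty$, there is a plan with

$$q_i\le\bar U_i^\pi+\hat A_i+2n^{-4}\ \text{ for all }i,\qquad\sum_iq_i\le d^\pi+\hat A+2n^{-3}.$$

In particular, $q^*\le3(d^*+\hat A)$.

The proof is in Appendix A.

## IV. Enhanced BP Algorithm with Memory

Fix a plan. Let $\alpha$ range over $\mathcal Q\sqcup\mathcal K\sqcup\mathcal J$, a set of $M\le3n$ elements. Fix weights $w$ in

$$\mathcal W=\Big\{w:\ \sum_\alpha w_\alpha=1,\ w_\alpha\ge\frac1{2M}\Big\}.$$

Put $\Theta=\mathrm{diag}(w_i/q_i^2)$, and define the positive definite matrix $R$ by

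$$u^\top Ru=\sum_k\frac{w_ku_k^2}{\bar\nu_k^2}+\sum_j\frac{w_j(Gu)_j^2}{\delta_j^2}+2\sum_i\frac{w_i}{q_i}\sum_{k\sim i}\frac{u_k^2}{\bar\nu_k}.\tag{2}$$

This matrix is block diagonal, with one block per contention domain.

### A. Shadow Queue Dynamics

Each queue keeps two signed counters, initially zero. The counter $z_i$ smooths the arrivals, and $x_i$ drives the control. With $u(t)$ the flow correction chosen below,

$$z_i(t+1)=(1-\theta_i)z_i(t)+A_i(t)-\lambda_i,\qquad x_i(t+1)=x_i(t)+\theta_iz_i(t)-(Bu(t))_i.\tag{3}$$

Here $\theta_i=\sigma_i^2/(\ell\hat A_i^2)$, or $\theta_i=0$ if $\sigma_i=0$.

### B. Bias Function

Let $\beta_r=1-2^{-r}$ for $r=1,\dots,J$. Each queue keeps $J$ registers, initially zero, and forms a potential:

$$v_{i,r}(t)=\beta_rv_{i,r}(t-1)+x_i(t),\qquad p_i(t)=\frac{g\,\Theta_{ii}}J\sum_{r=1}^Jv_{i,r}(t).\tag{4}$$

Equivalently, $p=g\Theta\,(m*x)$, where $m(s)=\frac1J\sum_r\beta_r^s$ and $*$ is convolution in time. Since $m(0)=1$, the potential is proportional to the current shadow backlog plus the bias $\sum_{s\ge1}m(s)x_i(t-s)$. Destinations have potential zero.

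### C. The BPmem Algorithm

**Algorithm 1 (BPmem).** In each slot, neighbors exchange potentials. The backpressure of hop $k=(a,b,c)$ is $W_k(t)=p_{(a,c)}(t)-p_{(b,c)}(t)$.

*Resource Allocation:* Each contention domain computes its part of

$$u(t)=\arg\max_u\Big\{u^\top W(t)-\tfrac12u^\top Ru\Big\}=R^{-1}B^\top p(t).\tag{5}$$

*Routing:* A domain offers the rates $\mu(t)=\bar\nu+u(t)$ if $|u_k(t)|\le\bar\nu_k/2$ and $(Gu(t))_j\le\delta_j$ for all its hops and rows. Otherwise it offers $\mu(t)=\bar\nu$. A queue holding less than its total offered rate scales its transmissions down proportionally.

The counters follow (3) and (4) in all cases.

The offered rates always lie in $\Gamma$, and

$$U_i(t+1)\le\big(U_i(t)-(B^+\mu(t))_i\big)^++A_i(t)+(B^-\mu(t))_i.\tag{6}$$

### D. Performance Analysis

The first lemma treats a single mode of the linear system (3)–(5).

**Lemma 2 (One Kernel Serves All Modes).** Let $4^{-J}\le\kappa\le1/4$. Let $y(0)=0$, $y(1)=1$ and $y(t+1)=y(t)-\kappa(m*y)(t)$ for $t\ge1$. This recursion is exponentially stable, $\|y\|_1\le2^{O(J)}$, and

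$$\|y\|_2^2+\kappa\|m*y\|_2^2\le51J/\sqrt\kappa.$$

The proof is in Appendix B.

Now replace the inputs $\theta_iz_i(t)$ in (3) by a unit impulse at queue $l$ at time $0$. For $\alpha=i,k,j$ respectively, let $H_{\alpha l}(t)$ be the resulting value of

$$\frac{x_i(t)}{q_i},\qquad\frac{u_k(t)}{\sqrt g\,\bar\nu_k},\qquad\frac{(Gu(t))_j}{\sqrt g\,\delta_j}.$$

Define the normalized variances $\rho_\alpha=\sum_l\sigma_l^2\|H_{\alpha l}\|_2^2$, and put $V=c_1\ell^3/\sqrt g$.

**Lemma 3 (Weighted Variance).** For every plan and every $w\in\mathcal W$, we have $\|H_{\alpha l}\|_1\le n^{O(1)}$ and $\sum_\alpha w_\alpha\rho_\alpha(w)\le V$. Moreover, $\rho$ is continuous on $\mathcal W$.

The proof is in Appendix C.

**Lemma 4 (From Variances to Backlogs).** Run Algorithm 1, possibly with $(x,u)$ replaced by the average over several copies of (3)–(5) that share a plan but have different weights. If the resulting responses satisfy $\rho_\alpha\le6V$ for all $\alpha$, then $\mathbb E\,U_i(t)=O(\ell^4)q_i$ for all $i$ and $t$.

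The proof is in Appendix D.

**Theorem 1 (Near Delay Optimality of BPmem).** There is a universal constant $C$ such that the following hold for every network and arrival law of Section II.

(i) For every policy $\pi$ with $d^\pi<\infty$, there are a plan and weights under which Algorithm 1 satisfies

$$\mathbb E\,U_i(t)\le C\ln^4n\,\big(\bar U_i^\pi+\hat A_i+n^{-4}\big)\qquad\text{for all }i\text{ and }t.$$

(ii) For an optimal plan of Problem 2, there are weights under which

$$\sum_i\mathbb E\,U_i(t)\le C\ln^4n\,(d^*+\hat A)\qquad\text{for all }t.\tag{7}$$

The proof is in Appendix E.

**Remark 1.** Every policy has $U(t+1)\ge A(t)$, so $d^*\ge\sum_i\lambda_i$. If the ratio of peak to mean total arrivals is bounded, (7) is therefore a purely multiplicative $O(\log^4n)$ guarantee on mean delay. Part (i) also covers arbitrary linear holding costs and per-commodity delays, with the corresponding additive terms. The theorem is consistent with the finding of [1] that the optimal backpressure depends on global QSI. It shows that reading that QSI gains at most a polylogarithmic factor over remembering local QSI.

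## V. Implementation Complexity and Polynomial-Time Design

With $N$ nodes and $C'$ commodities, BPmem exchanges $O(N^2C')$ numbers per slot to form backpressures. This equals the order for BP and is below the $O(N^3C')$ of BPmin [1]. Each queue stores $J+2$ counters. In a wireline network, each block of $R$ is diagonal plus rank one, so the two ends of a link solve (5) in $O(C')$ operations. Under interference, (5) requires coordination within a domain, as the resource allocation step of BP does.

The weights in Theorem 1 come from a fixed point theorem, and we do not know how to find them in polynomial time. Averaging several copies avoids the fixed point, at the price of one message per copy.

**Theorem 2 (Polynomial-Time Design).** A plan and $I=\lceil M\ln M\rceil$ weight vectors can be computed in a number of real-number operations polynomial in $M$ and $\log n$, such that the average of the $I$ copies satisfies (7). All communication remains one-hop. Moreover,

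$$d^*/O(\log^4n)\le q^*\le3(d^*+\hat A).$$

The proof is in Appendix F.

## VI. Networks with Fading Links

Suppose now that links do not interfere, and that link $e$ can carry $S_e(t)\in[0,\hat S_e]$ in slot $t$. The capacities are independent over links and slots, identically distributed in $t$, and independent of the arrivals. Assume that $\lambda$ can be routed strictly within the mean capacities.

Define an *augmented network* in which link $e$ has fixed capacity $\hat S_e$. The link also carries a new one-hop commodity, with queue $e'$ and arrivals $A_{e'}(t)=\hat S_e-S_e(t)$. Let $n$ be the size of this network. Let $\hat S$ be the sum of $\hat S_e$ over the links with $S_e\not\equiv\hat S_e$.

**Algorithm 2 (BPmem with Fading).** Run Algorithm 1 for the augmented network, simulating queue $e'$ at the tail of $e$. Put the real data offered to $e$ in a transmit buffer, padded with null data up to the offered amounts. Serve this buffer at rate $S_e(t)$, in proportion to its contents.

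**Theorem 3 (Near Delay Optimality with Fading).** With suitable parameters, the mean total backlog of Algorithm 2 is at all times $O(\log^4n)(d^*+\hat A+\hat S)$. Here $d^*$ is the optimum of the fading network over policies that may know all future arrivals and capacities.

The proof is in Appendix G.

## VII. Conclusion

A BP algorithm with one-hop QSI and logarithmically many registers is within a polylogarithmic factor of delay optimal in every network of our model, up to one slot's peak arrivals. It remains open to remove that additive term, which matters for sparse traffic, and to remove the dependence on $\log(1/\epsilon)$. It is also open whether the parameters can be tuned by a local online rule.

## Appendix A: Proof of Lemma 1

We use the following case of Bernstein's inequality [23]. If $S$ is a sum of independent centered terms with total variance at most $v$, each at most $\sqrt{v/\ell}$ in absolute value, then

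$$\Pr\big[|S|>3\sqrt{\ell v}\big]\le2e^{-2\ell}.\tag{8}$$

Let $P$ be the 0–1 matrix whose column $i$ is a simple path of hops from queue $i$ to its destination. Then $BP$ is the identity.

*Large $T$.* Take $X=0$ and $F=\sqrt TPD$. The rows of $F$ and $GF$ have norm at most $\sqrt Tn^{7/2}$. This is at most $T\gamma$ when $T\ge n^{29}$, so (a) implies (c) for such $T$.

*Averages.* Let $t_0$ be uniform on $\{0,\dots,H-1\}$ and independent of everything else. Infinitely many $H$ satisfy $\sum_i\mathbb E\,U_i(H)\le d^\pi+1$. Along a subsequence of these, $\mathbb E\,U(t_0)\to U^*$ and $\mathbb E\,\nu(t_0)\to\nu^*$. Since increments are bounded, the same limits hold at $t_0+s$ for each fixed $s$. We have $U_i^*\le\bar U_i^\pi$ and $\sum_iU_i^*\le d^\pi$. By (1),

$$B\nu^*=\lambda,\qquad B^+\nu^*\le U^*,\qquad\delta^*:=\mathbf 1-G\nu^*\ge0.$$

*Conditions (a) and (b).* For each hop, send one unit over it and then along a simple path to the destination. The total flow $\nu^1$ satisfies $B\nu^1\ge\mathbf 1$, $\mathbf 1\le\nu^1\le2n\mathbf 1$ and $G\nu^1\le2n^3\mathbf 1$. Define

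$$\bar\nu=(1-n^{-6})\nu^*+n^{-6}\nu^\circ+\gamma\nu^1,\qquad q_i=\min\{U_i^*,n^{32}\}+\hat A_i+2n^{-4}.$$

Then $B\bar\nu\ge\lambda+\gamma\mathbf 1$. Since $n^{-6}\epsilon-2\gamma n^3\ge\gamma$, we also have

$$\bar\nu\ge\nu^*/2+\gamma\mathbf 1,\qquad\delta\ge\delta^*/2+\gamma\mathbf 1.\tag{9}$$

Finally, $B^+\nu\le n^2\mathbf 1$ on $\Gamma$, and so $B^+\bar\nu\le B^+\nu^*+2n^{-4}\mathbf 1\le q$. This proves (a), (b) and the stated bounds on $q$.

*Condition (c) for $T<n^{29}$.* Let $\mathcal I=\{l:\sigma_l>0,\ T\sigma_l^2\ge\ell\hat A_l^2\}$. For $l\in\mathcal I$, put

$$Y_l=\frac1{\sigma_l\sqrt T}\sum_{s=0}^{T-1}\big(A_l(t_0+s)-\lambda_l\big).$$

For any unit vector $a$, the variable $a^\top Y$ has variance one and satisfies (8) with $v=1$. Let $Z$ be any random variable with $|Z|\le n^{32}$. Split $\mathbb E[Z\,a^\top Y]$ according to whether $|a^\top Y|\le3\sqrt\ell$, and apply Cauchy–Schwarz to the second part. Maximizing over $a$ gives

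$$\big\|(\mathbb E[ZY_l])_{l\in\mathcal I}\big\|\le3\sqrt\ell\,\mathbb E|Z|+2n^{32}e^{-\ell}\le3\sqrt\ell\,\mathbb E|Z|+\gamma.\tag{10}$$

No causality is used here.

Let $\Delta=U(t_0+T)-U(t_0)$ and $\Sigma=\sum_{s<T}\nu(t_0+s)$. For $l\in\mathcal I$, define $X_{il}$ and $F_{kl}$ as the limits of $\mathbb E[\Delta_iY_l]$ and $\mathbb E[\Sigma_kY_l]$ along a further subsequence. Since $\Delta+B\Sigma=\sum_{s<T}A(t_0+s)$, these columns satisfy $X+BF=\sqrt TD$. For $l\notin\mathcal I$, put $X_{ll}=\sqrt T\sigma_l\le\sqrt\ell\hat A_l$ and set the rest of column $l$ of $X$ and $F$ to zero.

Apply (10) to $\Delta_i$, to $\Sigma_k$ and to $T-(G\Sigma)_j$. Each is bounded by $n^{32}$. In the limit, their mean absolute values are at most $2\min\{U_i^*,n^{32}\}$, $T\nu_k^*$ and $T\delta_j^*$. Together with (9), this gives the three bounds in (c).

The bound on $q^*$ follows because $\hat A\ge1/n$. ∎

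## Appendix B: Proof of Lemma 2

We have $\sum_ty(t)\zeta^{-t}=1/E(\zeta)$, where

$$E(\zeta)=\zeta-1+\kappa\hat m(\zeta),\qquad\hat m(\zeta)=\frac1J\sum_r\frac\zeta{\zeta-\beta_r}.$$

*Stability.* Every eigenvalue of the recursion, written with its $J$ registers, is a zero of $E$ or one of the $\beta_r$. Suppose $|\zeta|\ge1$ and

$$\frac{E(\zeta)}\zeta=1-\frac1\zeta+\frac\kappa J\sum_r\frac1{\zeta-\beta_r}=0.$$

For real $\zeta$ the expression is positive, because $0<\kappa\le1/4$. For nonreal $\zeta$, the imaginary part gives $\frac\kappa J\sum_r|\zeta-\beta_r|^{-2}=|\zeta|^{-2}$. The real part then equals $1-\frac\kappa J\sum_r\beta_r|\zeta-\beta_r|^{-2}$, which exceeds $1-|\zeta|^{-2}\ge0$. Thus $E$ has no zero with $|\zeta|\ge1$.

*An energy identity.* Let $\zeta=e^{\mathrm i\varphi}$ and $\omega=|\zeta-1|$, and let $\langle\cdot\rangle$ be the mean over $\varphi\in[-\pi,\pi]$. Direct calculation gives

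$$\mathrm{Re}\big[(\zeta+1)\overline{E}\big]=\Pi(\varphi):=\frac\kappa J(1+\cos\varphi)\sum_r\frac{2^{-r}}{4^{-r}+\beta_r\omega^2}\ge0.$$

The function $(\zeta+1)/E$ is analytic for $|\zeta|\ge1$ and equals $1$ at infinity. Its mean on the circle is therefore $1$, and so $\langle\Pi/|E|^2\rangle=1$.

By Parseval's identity, the quantity to be bounded is $\langle(1+\kappa|\hat m|^2)/|E|^2\rangle$. We split the circle in two, using $2|\varphi|/\pi\le\omega\le|\varphi|$.

*Frequencies with $\omega\le2\sqrt\kappa$.* Here $1+\cos\varphi\ge1$. Keeping one term $r$ with $\sqrt\kappa\le2^{-r}\le2\sqrt\kappa$ gives $\Pi\ge\sqrt\kappa/(5J)$. So this band contributes at most $5J/\sqrt\kappa$ to $\langle|E|^{-2}\rangle$, and on it $|E|\ge\sqrt\kappa/(10J)$. Since $\kappa\hat m=E-(\zeta-1)$,

$$\frac{\kappa|\hat m|^2}{|E|^2}\le\frac2\kappa+\frac8{|E|^2}.$$

The band covers at most a fraction $\sqrt\kappa$ of the circle. Its total contribution is at most $(45J+2)/\sqrt\kappa$.

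*Frequencies with $\omega>2\sqrt\kappa$.* On the circle, $|\zeta-\beta_r|\ge\omega/2$, so $|\hat m|\le2/\omega$. Hence $|E|\ge\omega/2$ and $\kappa|\hat m|^2\le1$. This band contributes at most $\frac2\pi\int_{2\sqrt\kappa}^\infty\pi^2\varphi^{-2}\,d\varphi\le4/\sqrt\kappa$. The two bands sum to at most $51J/\sqrt\kappa$.

*The $\ell_1$ bound.* On the whole circle, $|E|\ge\sqrt\kappa/(10J)$ and $|E'|\le4^J$. By Cauchy–Schwarz and Parseval,

$$\|y\|_1\le2\Big(\sum_tt^2y(t)^2\Big)^{1/2}=2\big\langle|E'|^2/|E|^4\big\rangle^{1/2}\le2^{O(J)}.\qquad∎$$

## Appendix C: Proof of Lemma 3

Let $L=\Theta^{1/2}BR^{-1}B^\top\Theta^{1/2}$, with orthonormal eigenvectors $e_a$ and eigenvalues $\kappa_a$. Put $s_a=\|D\Theta^{1/2}e_a\|^2$.

*Spectrum.* Since $B\bar\nu\ge0$, we have $\sum_{k\sim i}\bar\nu_k\le2q_i$. Cauchy–Schwarz gives $(Bu)_i^2\le2q_i\sum_{k\sim i}u_k^2/\bar\nu_k$. The last term of (2) thus ensures $B^\top\Theta B\preceq R$, and so $\kappa_a\le1$.

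In the other direction, (a) and (b) give $\Theta_{ii}\ge n^{-68}$ and $\|R\|\le n^{26}$. Also $\|x\|=\|P^\top B^\top x\|\le n\|B^\top x\|$ for every $x$. Hence $\kappa_a\ge n^{-96}$, and $4^{-J}\le g\kappa_a\le1/4$.

*What the plan implies.* For $X,F$ as in (c), equation (2) gives

$$\mathrm{tr}(X^\top\Theta X)+T^{-2}\,\mathrm{tr}(F^\top RF)\le5\cdot36\ell.$$

For any vector $d$, least squares gives

$$\min_{x+Bf=d}\big(x^\top\Theta x+T^{-2}f^\top Rf\big)=d^\top\Theta^{1/2}(\mathrm{Id}+T^2L)^{-1}\Theta^{1/2}d.$$

Applying this to each column of $\sqrt TD$ yields $\sum_as_aT/(1+T^2\kappa_a)\le180\ell$.

For each $a$, one of the first $J$ powers of four satisfies $1\le T\sqrt{\kappa_a}<4$. For that $T$, we have $T/(1+T^2\kappa_a)\ge4/(17\sqrt{\kappa_a})$. Summing over these $J$ values of $T$ gives

$$\sum_as_a/\sqrt{\kappa_a}\le765J\ell.\tag{11}$$

*What the algorithm achieves.* Without input, $\tilde x=\Theta^{1/2}x$ obeys $\tilde x(t+1)=\tilde x(t)-gL(m*\tilde x)(t)$. Its component along $e_a$ follows the recursion of Lemma 2 with $\kappa=g\kappa_a$. Call the impulse response $y_a$. Moreover,

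$$u^\top Ru=g^2(m*\tilde x)^\top L(m*\tilde x).$$

Sum $x^\top\Theta x+u^\top Ru/g$ over time and over the impulses $l$, with weights $\sigma_l^2$. Dropping the last term of (2), we obtain

$$\sum_\alpha w_\alpha\rho_\alpha\le\sum_as_a\big(\|y_a\|_2^2+g\kappa_a\|m*y_a\|_2^2\big)\le\frac{51J\cdot765J\ell}{\sqrt g}\le V.$$

The norms of $\Theta^{\pm1}$, $R^{-1}$, $B$ and $G$ are $n^{O(1)}$. So are $\|y_a\|_1$, $\|m\|_1$ and the normalizing factors in $H$. This gives the bound on $\|H_{\alpha l}\|_1$.

Finally, the state matrix of the linear system is stable and continuous in $w$. The $\rho_\alpha$ are read off from the solution of its discrete Lyapunov equation, so they are continuous. ∎

## Appendix D: Proof of Lemma 4

*Concentration.* Call $x_i,z_i,u_k,(Gu)_j$ the *outputs*. There are at most $4n$ of them, and each is linear in the centered arrivals. Since $\rho_\alpha\le6V$, the choice of $g$ bounds the unnormalized sums $\sum_l\sigma_l^2\|h_l\|_2^2$ by

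$$v(x_i)=(72c_1)^2\ell^7q_i^2,\qquad v(u_k)=\frac{\bar\nu_k^2}{144\ell},\qquad v((Gu)_j)=\frac{\delta_j^2}{144\ell}.$$

Here $h_l$ is the output's response to an impulse at $l$.

The coefficients of the arrivals at $l$ are obtained by convolving $h_l$ with $\theta_l(1-\theta_l)^s$. This kernel has $\ell_1$ norm at most $1$ and $\ell_2$ norm at most $\sqrt{\theta_l}$. The output therefore has variance at most $v$, and each of its terms is at most

$$\hat A_l\sqrt{\theta_l}\,\|h_l\|_2=\sigma_l\|h_l\|_2/\sqrt\ell\le\sqrt{v/\ell}.$$

The same holds for $z_i$ with $v(z_i)=\ell q_i^2$. Thus (8) applies to every output at every time.

Give each output $O$ the threshold $\tau_O=6\sqrt{\ell v(O)}$. The thresholds of $u_k$ and $(Gu)_j$ are $\bar\nu_k/2$ and $\delta_j/2$. Those of $x_i$ and $z_i$ are $O(\ell^4)q_i$. Define

$$\Psi(t)=\sum_O\min\big\{1,(2|O(t)|/\tau_O-1)^+\big\}.$$

Then $\mathbb E\,\Psi(t)\le8ne^{-2\ell}$. Call a slot *regular* if every output is within its threshold. In any other slot, $\Psi(t)\ge1$.

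The absolute coefficients of each output sum to $n^{O(1)}$. This follows from Lemma 3 and from $1/\theta_i\le n^5$ when $\sigma_i>0$. In particular, all outputs are surely bounded by $n^{O(1)}$.

*Comparison with the shadow queues.* Put $b_i=\tau_{x_i}+\tau_{z_i}+2q_i$ and $Q_i=b_i+x_i+z_i$, and let $\hat\nu=\bar\nu+u$. Then $\mathbb E\,Q_i(t)=b_i=O(\ell^4)q_i$. By (3) and (a),

$$Q(t+1)\ge Q(t)+A(t)-B\hat\nu(t)+\gamma\mathbf 1.$$

Subtracting this from (6) gives, with the right side evaluated at time $t$,

$$U_i(t+1)-Q_i(t+1)\le\max\big\{U_i-Q_i,\ (B^+\hat\nu)_i-Q_i\big\}+\sum_{k\sim i}|\mu_k-\hat\nu_k|-\gamma.\tag{12}$$

In a regular slot, $\mu=\hat\nu$ and $(B^+\hat\nu)_i\le2q_i\le Q_i$. Hence, for some $K=n^{O(1)}$ and in all slots,

$$\big((B^+\hat\nu)_i-Q_i\big)^++\sum_{k\sim i}|\mu_k-\hat\nu_k|\le K\Psi.$$

Define $Z(0)=0$ and $Z(t+1)=(Z(t)+K\Psi(t)-\gamma)^+$. Induction with (12) gives

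$$U_i(t)\le Q_i(t)+Z(t).\tag{13}$$

*The overflow is negligible.* We have $Z(t)=\max_{0\le r\le t}(K\Psi_r-\gamma r)$, where $\Psi_r=\sum_{s=t-r}^{t-1}\Psi(s)$.

Each summand of $\Psi$ is $(2/\tau_O)$-Lipschitz in its output, and $\tau_O\ge\gamma/2$. So there is $\Xi=n^{O(1)}$ with the following property. Changing one variable $A_l(s)$ changes $\Psi_r$ by at most some $c_{l,s}\le\Xi$, and $\sum_{l,s}c_{l,s}\le r\Xi$. McDiarmid's inequality [23] gives

$$\Pr[\Psi_r-\mathbb E\Psi_r\ge a]\le\exp\Big(-2a^2\Big/\sum c_{l,s}^2\Big)\le\exp\big(-2a^2/(r\Xi^2)\big).$$

Take $c_0$ large enough that $8nKe^{-2\ell}\le\gamma/2$. Since $\Psi_r\le4nr$,

$$\mathbb E(K\Psi_r-\gamma r)^+\le4nKr\exp\big(-\gamma^2r/(2K^2\Xi^2)\big).$$

For some $r_0=n^{O(1)}$, these bounds sum over $r>r_0$ to at most $n^{-4}$. The maximum over $r\le r_0$ has mean at most $8nKr_0e^{-2\ell}$. The exponents of $K$, $\Xi$ and $r_0$ do not depend on $c_0$, so this mean is also at most $n^{-4}$ for a large universal $c_0$.

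Thus $\mathbb E\,Z(t)\le2n^{-4}\le2q_i$, and (13) proves the lemma. The same bound on $\mathbb E\,Z$ holds for any larger $K=n^{O(1)}$ after increasing $c_0$. ∎

## Appendix E: Proof of Theorem 1

Fix a plan. By Lemma 3, the map

$$w_\alpha\mapsto\frac1{2M}+\frac{w_\alpha(1+\rho_\alpha(w))}{2\sum_{\alpha'}w_{\alpha'}(1+\rho_{\alpha'}(w))}$$

is continuous from the compact convex set $\mathcal W$ to itself. By Brouwer's theorem it has a fixed point. At that point,

$$w_\alpha\ge\frac{w_\alpha(1+\rho_\alpha)}{2(1+V)},$$

so $\rho_\alpha\le2V+1\le6V$ for every $\alpha$. Lemma 4 gives $\mathbb E\,U_i(t)=O(\ell^4)q_i$.

For (i), use the plan of Lemma 1. For (ii), use an optimal plan and $q^*\le3(d^*+\hat A)$. ∎

## Appendix F: Proof of Theorem 2

Eliminate $X=\sqrt TD-BF$ from Problem 2. What remains is a bounded convex program with inequality constraints. The ellipsoid method [24] solves it in polynomial time to additive accuracy $\gamma/4$ in the constraints and the objective. After adding $\gamma$ to each $q_i$, the solution satisfies Definition 3 up to factors of two. This changes only constants in Appendices C and D.

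Start with $Y_\alpha=0$ and repeat the following $I$ times:

1. Put $\eta_\alpha=e^{Y_\alpha}/\sum_{\alpha'}e^{Y_{\alpha'}}$ and $w_\alpha=1/(2M)+\eta_\alpha/2$.
2. Compute $\rho(w)$ from a Lyapunov equation of dimension $|\mathcal Q|(J+1)$.
3. Add $\rho_\alpha(w)/(2MV)$ to $Y_\alpha$.

By Lemma 3, each increment lies in $[0,1]$, and $\sum_\alpha\eta_\alpha\rho_\alpha\le2V$. Since $e^a\le1+2a$ on $[0,1]$, each round multiplies $\sum_\alpha e^{Y_\alpha}$ by at most $1+2/M$. At the end, $Y_\alpha\le\ln M+2I/M$. The average of $\rho_\alpha$ over the rounds is therefore at most

$$2MV\Big(\frac{\ln M}I+\frac2M\Big)\le6V.$$

Since $\rho_\alpha$ is convex in the impulse response, the average of the $I$ copies also has $\rho_\alpha\le6V$. Lemma 4 gives a policy with total mean backlog $O(\ell^4)q^*$. This proves $d^*\le O(\ell^4)q^*$, and Lemma 1 gives the remaining claims. ∎

## Appendix G: Proof of Theorem 3

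Let $\pi$ be a policy for the fading network. In the augmented network, transmit $\nu(t)$ and all the arrivals $A_{e'}(t)$ in slot $t+1$. This is feasible, and the real backlog at time $t+1$ becomes $U(t)+A(t)$. The optimum of the augmented network is thus at most $d^*+\hat A+\hat S$. Take the parameters of Theorem 1(ii) for that network. In the notation of Appendix D,

$$\sum_ib_i=O(\ell^4)(d^*+\hat A+\hat S),$$

where the sum includes the queues $e'$.

Let $Y_e$ be the content of the transmit buffer of $e$, including null data. The real hops on $e$ are offered at most $\hat S_e-\mu_{e'}(t)$ in total. Therefore

$$Y_e(t+1)\le(Y_e(t)-\mu_{e'}(t))^++A_{e'}(t).$$

The simulated queue obeys this recursion with equality, so $Y_e\le U_{e'}\le Q_{e'}+Z$.

We always have $\bar\nu/2\le\mu\le3\bar\nu/2$. A real hop $k$ on link $e(k)$ therefore occupies at most the fraction $\phi_k=3\bar\nu_k/\sum_{k'}\bar\nu_{k'}$ of the buffer, where $k'$ ranges over the real hops on that link.

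For a real queue $i$, let $U_i$ be the data not yet placed in a transmit buffer. Let $Y^{(i)}$ be the buffered real data headed to $i$, so that $Y^{(i)}\le\sum_{k\text{ enters }i}\phi_kY_{e(k)}$. Then $\tilde U_i=U_i+Y^{(i)}$ satisfies

$$\tilde U_i(t+1)\le\max\big\{\tilde U_i-(B^+\mu)_i,\ Y^{(i)}\big\}+A_i+(B^-\mu)_i.$$

Thus (12) holds for $\tilde U_i$, with $Y^{(i)}$ added to the second entry of the maximum.

Increase $b_i$, which appears only in the analysis, by $2\sum_{k\text{ enters }i}\phi_kb_{e(k)'}$. The increases total at most $6\sum_eb_{e'}$. In a regular slot $Q_{e'}\le2b_{e'}$, so in all slots

$$Y^{(i)}+(B^+\hat\nu)_i-Q_i\le3nZ+n^{O(1)}\Psi.$$

Let $Z'$ be defined like $Z$, with a large enough constant $K'=n^{O(1)}$ satisfying $K'\ge3nK$. Then $Z'\ge3nZ$, and induction gives $\tilde U_i\le Q_i+Z'$. By Appendix D, $\mathbb E\,Z'\le2n^{-4}$.

The real backlog is at most $\sum_i\tilde U_i+\sum_eU_{e'}$. Taking expectations completes the proof. ∎
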